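\documentclass{amsart}
\usepackage{amssymb}
\newcommand\Cx{\mathbb{C}}
\newcommand\Nat{\mathbb{N}}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Diff{\mathrm{Diff}}
\newcommand\WF{\mathrm{WF}_\hbar}
\newcommand\Id{\mathrm{Id}}
\newcommand\CI{\mathcal{C}^\infty}
\newcommand\dCI{\dot{\mathcal{C}}^\infty}
\newcommand\Xb{\overline{X}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\sfp{\mathsf{p}}
\newcommand\sfb{\mathsf{b}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}
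\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[The resolvent on forms without evenness]{Analytic continuation and high energy estimates for the Laplacian on forms on asymptotically hyperbolic spaces without evenness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We continue the resolvent of the Laplacian on differential forms on an arbitrary smooth asymptotically hyperbolic space, and prove non-trapping estimates without loss in strips of any width. The continuation avoids a set of half-integers determined by the first odd term of the metric, and we show that at most two points can be removed from this set. We also determine which poles over the spectral value zero have infinite rank. The proofs use a gauge in which the problem becomes a degenerate elliptic one on the usual compactification.
\end{abstract}

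\maketitle

\section{Introduction}
Let $(X,g)$ be an asymptotically hyperbolic space of dimension $n\geq2$. Thus $X$ is the interior of a compact manifold $\Xb$ with boundary $Y$, and in a collar neighborhood of $Y$
$$
g=\frac{dx^2+h}{x^2},\qquad h\sim\sum_{j\geq0}x^jh_j,
$$
where $h$ is a smooth family of metrics on $Y$. We make no parity assumption on $h$. Let $\ell\in\Nat_0\cup\{\infty\}$ be maximal with $h_1=h_3=\dots=h_{2\ell-1}=0$. This number does not depend on $x$ \cite{G}, and $g$ is called \emph{even} if $\ell=\infty$. Put
$$
\cE_l=-l-\tfrac12-\Nat_0,\qquad\cE_\infty=\emptyset,\qquad\cE=\cE_\ell .
$$
We take $X$ connected and oriented; orientability only simplifies the use of the Hodge star.

Let $\Delta_k$ be the Laplacian on $k$-forms. For $\re\nu\gg1$ set
$$
T_k(\nu)=\delta d(\Delta_k-\lambda)^{-1},\qquad\lambda=a^2-\nu^2,\qquad a=\frac{n-2k-1}2 .
$$
The parameter $\sigma$ of \cite{V} is $\imath\nu$. A family of operators from compactly supported smooth forms to distributions is \emph{finite-meromorphic} if it is meromorphic and its polar coefficients have finite rank.

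\begin{thm}\label{thm:main}
Let $0\leq k\leq n-1$.
\begin{enumerate}
\item $T_k(\nu)$ has a finite-meromorphic continuation to $\Cx\setminus\cE$.
\item At every point of $\cE$, with at most two exceptions, $T_k$ has no finite-meromorphic extension. In particular $T_k$ is finite-meromorphic on $\Cx$ if and only if $g$ is even.
\item Suppose that $g$ is non-trapping and $N>C_0>0$. Then for $|\re\nu|\leq C_0$ and $|\im\nu|$ sufficiently large, $T_k$ is holomorphic and
\begin{equation}\label{eq:main}
\|x^NT_k(\nu)x^N\|_{L^2\to L^2}\leq C|\nu| .
\end{equation}
If $g$ is mildly trapping with exponent $\varkappa$ in this strip, the same holds for $N\geq3C_0+6$, with $|\nu|^{1+\varkappa}$ in place of $|\nu|$.
\end{enumerate}
\end{thm}

Non-trapping means that every geodesic tends to $Y$ in both directions. For the other hypothesis, fix $\ep_0>0$ such that $\pa_x(x^2h^{-1})\geq xh^{-1}$ on the part $\{x\leq6\ep_0\}$ of the collar, and extend $x$ smoothly to the rest of $X$ with values in $[6\ep_0,1]$. In the spirit of \cite{DV}, we call $g$ \emph{mildly trapping} with exponent $\varkappa\geq0$ in $|\re\nu|\leq C_0$ if the following holds. There are $C_0'>C_0$ and $W\in\CI(X;[0,1])$, equal to $1$ near $Y$ and to $0$ in $x\geq\ep_0$, such that for small $\hbar$
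\begin{equation}\label{eq:mild}
\|(\hbar^2\Delta_k-z-\imath W)^{-1}\|_{L^2\to L^2}\leq C\hbar^{-1-\varkappa},\qquad|z-1|\leq2C_0'\hbar .
\end{equation}
The condition $N>C_0$ in \eqref{eq:main} is the natural one, since $T_k(\nu)f$ is in general of size $x^{(n-1)/2+\re\nu}$. A Sobolev space version of \eqref{eq:main} is given in \eqref{eq:Tsob}.

Now let $1\leq k\leq n-1$ and $b=a+1$. Let $\Sigma$ be the Riemann surface
$$
\Sigma=\{(\nu_1,\nu_2)\in\Cx^2:\ a^2-\nu_1^2=b^2-\nu_2^2\},\qquad\varpi=a^2-\nu_1^2 ,
$$
where for $k=n/2$ we keep only the component $\nu_1=\nu_2$. Let $\Sigma^\circ$ be the subset where $\nu_1,\nu_2\notin\cE$. For $\re\nu_1,\re\nu_2\gg1$ the resolvent $R_k=(\Delta_k-\varpi)^{-1}$ satisfies
$$
\varpi R_k=-\Id+T_k(\nu_1)+*^{-1}T_{n-k}(\nu_2)* ,
$$
so Theorem~\ref{thm:main} has the following consequence. (In degrees $0$ and $n$ there is the same statement with a single parameter.)

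\begin{cor}\label{cor:main}
$R_k$ continues meromorphically to $\Sigma^\circ$, with finite rank poles away from the zeros of $\varpi$. If $g$ is non-trapping and $N>C_0$, then
$$
\|x^NR_kx^N\|_{L^2\to L^2}\leq C|\varpi|^{-1/2}
$$
for $|\re\nu_1|,|\re\nu_2|\leq C_0$ and $|\varpi|$ large. In the mildly trapping case this holds for $N\geq3C_0+6$, with $|\varpi|^{(\varkappa-1)/2}$ on the right.
\end{cor}

The zeros of $\varpi$ are the points $(\pm a,\pm b)$ of $\Sigma$. The next theorem describes what happens there.

\begin{thm}\label{thm:zero}
Let $1\leq k\leq n-1$. The poles of $R_k$ in $\Sigma^\circ$ which are not of finite rank are exactly the following:
\begin{enumerate}
\item for $n$ even, those of the points $(a,-b)$, $(-a,b)$ which lie in $\Sigma^\circ$;
\item for $n$ odd and $k=(n\pm1)/2$, both zeros of $\varpi$.
\end{enumerate}
There are none for $n$ odd and $k\neq(n\pm1)/2$. In every case the residue is the only polar coefficient of infinite rank.
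\end{thm}

For even metrics, the continuation in Theorem~\ref{thm:main} and Corollary~\ref{cor:main} is due to Vasy \cite{V}, together with high energy estimates in Sobolev spaces of the even smooth structure. That paper allows an infinite rank pole at every zero of $\varpi$, and suggests that some of them can be ruled out. Theorem~\ref{thm:zero} settles this question. Earlier results on forms include those of Donnelly \cite{D} and Carron and Pedon \cite{CP} on hyperbolic manifolds, and Mazzeo's $L^2$ Hodge theorem \cite{M}, which gives the infinite rank pole on the physical sheet when $k=n/2$. As reported in \cite{V}, Kantor obtained a continuation outside the middle degree, without high energy estimates. An infinite rank pole like the one in (ii) was found for the squared Dirac operator by Guillarmou, Moroianu and Park \cite{GMP}.

On functions, part (i) of Theorem~\ref{thm:main} is due to Mazzeo and Melrose \cite{MM} and Guillarmou \cite{G}. Guillarmou also showed that a non-even metric has at least one singular point in $\cE$, and that essential singularities are generic. We do not determine whether the singularities in part (ii) are essential. For non-even metrics, polynomial bounds in arbitrary strips were proved on functions by Melrose, S\'a Barreto and Vasy \cite{MSV}, Wang \cite{W}, and S\'a Barreto and Wang \cite{SW}. The resolvent bound in \cite{W} is $|\nu|^{(n-3)/2+\kappa}$ for some $\kappa\geq0$. Hora \cite{H} obtained the bound $|\nu|^{-1}$ when $\ell\geq2$, in a strip whose width is limited by $\ell$. See also \cite{WW} for recent cut-off estimates without evenness. To our knowledge \eqref{eq:main} is new in this generality even for $k=0$.

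The method of \cite{V,V2} extends the problem across $Y$ in the variable $x^2$, which is where evenness is needed. We keep the variable $x$ and do not cross $Y$. In Section~\ref{sec:gauge} we add a gauge term to $\Delta_k$, after which the conjugated operator is a triangular perturbation of $xQ+(1+2\nu)\pa_x$, with $-Q$ a Laplacian on $\Xb$. Degenerate elliptic operators of this kind were studied by Bolley and Camus \cite{BC}, among others. In Section~\ref{sec:analysis} we estimate ours, uniformly in $\im\nu$, by commuting with powers of $Q$. This takes the place of the radial point estimates of \cite{V2} and of the red-shift commutations of Warnick \cite{Wa}. Section~\ref{sec:high} contains the high energy estimates, Section~\ref{sec:zero} the proof of Theorem~\ref{thm:zero}, and Section~\ref{sec:odd} the proof of Theorem~\ref{thm:main}(ii).

\section{Conformally compact spaces and a choice of gauge}\label{sec:gauge}
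In the collar write a $k$-form as $u=u_T+dx\wedge u_N$, where $u_T,u_N$ are $x$-dependent forms on $Y$. Let $\delta_Y$ and $\Delta_Y$ be the codifferential and Laplacian of $h(x)$. Let $A=A(x)$ be the symmetric endomorphism of $\Lambda Y$ such that $\pa_x\langle\phi,\psi\rangle_{L^2(h(x))}=\langle A\phi,\psi\rangle_{L^2(h(x))}$ for $x$-independent $\phi,\psi$. Since
\begin{equation}\label{eq:density}
|u|_g^2\,dg=x^{-2a-1}\big(|u_T|_h^2+|u_N|_h^2\big)\,dx\,dh,
\end{equation}
integration by parts gives
\begin{equation}\label{eq:ddelta}\begin{aligned}
du&=d_Yu_T+dx\wedge(\pa_xu_T-d_Yu_N),\\
x^{-2}\delta u&=\delta_Yu_T-\Big(\pa_x+A-\frac{2a+1}x\Big)u_N-dx\wedge\delta_Yu_N .
\end{aligned}\end{equation}
On $(k+1)$-forms, $a$ is replaced by $a-1$.

Already on hyperbolic space, the indicial roots of $\Delta_k-\lambda$ involve $\nu_1$ on tangential forms and $\nu_2$ on normal forms. However, $T_k$ only requires solving for coclosed forms, so we may add a multiple of $\delta$ to the operator. Let $\omega=\chi(x)\,dx/x$, where $0\leq\chi\leq1$, $\chi=1$ near $0$ and $\supp\chi\subset[0,\ep_0)$, and set
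$$
L=\Delta_k-2\,\omega\wedge\delta .
$$
Near $Y$ we have $L=\delta d+x^2dx^{-2}\delta$.

Let $E$ be the bundle over $\Xb$ whose smooth sections are the smooth $k$-forms which near $Y$ can be written $v=\alpha+x\,dx\wedge\beta$, with $\alpha,\beta$ smooth and tangential. We write $v=(\alpha,\beta)$. Taylor coefficients, boundary values and Sobolev norms on $\Xb$ always refer to this pair. Put
$$
\rho=a+\nu,\qquad c=1+2\nu,\qquad P_\nu=-x^{-\rho-1}(L-\lambda)x^\rho .
$$

\begin{lemma}\label{lem:P}
Near $Y$, with $\dot\delta=[\pa_x,\delta_Y]$,
\begin{equation}\label{eq:P}
P_\nu\begin{bmatrix}\alpha\\\beta\end{bmatrix}
=\big(x(\pa_x^2-\Delta_Y)+c\pa_x\big)\begin{bmatrix}\alpha\\\beta\end{bmatrix}
+\begin{bmatrix}A(x\pa_x+\rho)\alpha-2xd_Y\beta-x^2[A,d_Y]\beta\\(x\pa_x+\rho+1)(A\beta)-\dot\delta\alpha\end{bmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:ddelta},
\begin{align*}
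x^{-2}(Lu)_T&=\Delta_Yu_T-\Big(\pa_x+A+\frac{1-2a}x\Big)\pa_xu_T+\frac2xd_Yu_N+[A,d_Y]u_N,\\
x^{-2}(Lu)_N&=\Delta_Yu_N-\pa_x\Big(\pa_x+A-\frac{2a+1}x\Big)u_N+\dot\delta u_T .
\end{align*}
Substitute $u_T=x^\rho\alpha$ and $u_N=x^{\rho+1}\beta$. With $D=\pa_x+\rho/x$, the result follows from
$$
\Big(D+\frac{1-2a}x\Big)D=\Big(D+\frac1x\Big)\Big(D-\frac{2a}x\Big)=\pa_x^2+\frac cx\pa_x-\frac\lambda{x^2}.\qedhere
$$
\end{proof}

Let $\nabla$ be the connection of $h_0$, with adjoint $\nabla^*$ taken with respect to $h_0$. Set
$$
Q=\pa_x^2-\nabla^*h(x)^{-1}\nabla,\qquad P^0_\nu=xQ+c\pa_x,\qquad S(\alpha,\beta)=(0,-\dot\delta\alpha).
$$
Then near $Y$
\begin{equation}\label{eq:structure}
P_\nu=P^0_\nu+S+xB_1+B_0+\nu B_0',\qquad B_1\in\Diff^1,\quad B_0,B_0'\in\Diff^0,
\end{equation}
with coefficients smooth on $\Xb$ and independent of $\nu$. In the interior $P_\nu$ lies in $\sum_{j\leq2}\nu^j\Diff^{2-j}$ and is elliptic.

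For $l\leq\ell$, let $\cA_l$ be the space of smooth sections of $E$ whose Taylor coefficients of orders $1,3,\dots,2l-1$ vanish. We record two consequences of \eqref{eq:P}. First, $A$ and $\dot\delta$ are odd modulo $O(x^{2\ell})$, so
\begin{equation}\label{eq:parity}
v\in\cA_l\ \Longrightarrow\ P_\nu v\text{ is odd modulo }O(x^{2l}).
\end{equation}
Second,
\begin{equation}\label{eq:indicial}
P_\nu(x^jv_j)=j(j+2\nu)x^{j-1}v_j+O(x^j).
\end{equation}
We call a form \emph{flat}, or in $\dCI$, if it is smooth on $\Xb$ and vanishes to infinite order at $Y$. By \eqref{eq:indicial}, if $\re\nu>-1/2$, $v\in\cA_0$ vanishes at $Y$ and $P_\nu v$ is flat, then $v$ is flat.

Finally, for any $\rho\in\Cx$, \eqref{eq:ddelta} gives
\begin{equation}\label{eq:proca}\begin{aligned}
x^{-\rho}\delta d\,x^\rho(\alpha,\beta)&=\big(x^2\delta_Yd_Y\alpha-(x\pa_x+\rho-2a+xA)\Gamma,\ -\delta_Y\Gamma\big),\\
\Gamma&=(x\pa_x+\rho)\alpha-x^2d_Y\beta .
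\end{aligned}\end{equation}

\section{Analysis}\label{sec:analysis}
Write $\|\cdot\|_r$ for the norm of the ordinary Sobolev space $H^r=H^r(\Xb;E)$, and $H^r_g$ for the Sobolev spaces of the metric $g$. Let $s\geq2$ be an even integer and let $l\leq\ell$. Define
\begin{align*}
\cX^s_l&=\{v\in H^{s+1}:\ xv\in H^{s+2},\ \pa_x^{2j+1}v|_Y=0\text{ for }j<\min(l,s/2)\},\\
\cY^s_l&=\{f\in H^s:\ \pa_x^{2j}f|_Y=0\text{ for }j<\min(l,s/2)\},\\
\Omega^s_l&=\{\re\nu>-s/2-1/4\}\setminus\cE_l .
\end{align*}
By Hardy's inequality, $v\mapsto xv$ is an isomorphism from $\cX^s_0$ onto $H^{s+2}\cap H^1_0$. Hence smooth sections are dense in $\cX^s_l$. Since $xQv=Q(xv)-2\pa_xv$, it follows from \eqref{eq:structure} and \eqref{eq:parity} that $P_\nu:\cX^s_l\to\cY^s_l$ is bounded and entire in $\nu$.

In the next two estimates, the constants are uniform as long as $\re\nu$ is bounded above and $\nu$ stays a fixed distance away from $\Cx\setminus\Omega^s_l$. In particular they are uniform as $|\im\nu|\to\infty$.

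\begin{lemma}\label{lem:model}
If $v\in\cX^s_l$ is smooth and supported in a sufficiently small fixed neighborhood of $Y$, then
$$
\|v\|_{s+1}\leq C\big(\|P^0_\nu v\|_s+\langle\nu\rangle\|v\|_s\big).
$$
\end{lemma}

\begin{proof}
Denote the expression in parentheses by $\cN$. The operator $Q$ has scalar principal symbol, $[Q,x]=2\pa_x$, and $[Q,\pa_x]\in\Diff^2$. Therefore
\begin{equation}\label{eq:commute}
Q^jP^0_\nu=\big(xQ+(c+2j)\pa_x\big)Q^j+Z_j+cZ_j',\qquad Z_j,Z_j'\in\Diff^{2j}.
\end{equation}
Let $V=Q^{s/2}v$. Integrating by parts with respect to $dx\,dh_0$,
$$
\re\big\langle(xQ+(c+s)\pa_x)V,\pa_xV\big\rangle=\big(\re c+s-\tfrac12\big)\|\pa_xV\|_0^2+\tfrac12\big\langle\pa_x(xh^{-1})\nabla V,\nabla V\big\rangle .
$$
There is no boundary term because of the factor $x$. Here $\re c+s-\frac12=2\re\nu+s+\frac12>0$, and $\pa_x(xh^{-1})$ is positive definite near $Y$. So \eqref{eq:commute} gives $\|Q^{s/2}v\|_1\leq C\cN$.

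Next we claim that for $j<s/2$
\begin{equation}\label{eq:neumann}
\|\pa_xQ^jv|_Y\|_{H^{s-2j-1/2}(Y)}\leq C\cN .
\end{equation}
If $j<l$, the left side vanishes by parity. If $j\geq l$, then $c+2j=2(\nu+j+\frac12)$ is bounded away from zero, because $\nu$ stays away from $\cE_l$. In that case \eqref{eq:neumann} follows by restricting \eqref{eq:commute} to $Y$ and applying the trace theorem.

The elliptic estimate for the Neumann problem reads
$$
\|w\|_{r+2}\leq C\big(\|Qw\|_r+\|\pa_xw|_Y\|_{H^{r+1/2}(Y)}+\|w\|_0\big).
$$
Apply it to $w=Q^jv$ with $r=s-1-2j$, successively for $j=s/2-1,\dots,0$. This gives $\|Q^jv\|_{s+1-2j}\leq C\cN$, and $j=0$ is the lemma.
\end{proof}

\begin{prop}\label{prop:fredholm}
For $v\in\cX^s_l$,
\begin{equation}\label{eq:apriori}
\|v\|_{s+1}\leq C\big(\|P_\nu v\|_s+\langle\nu\rangle^{s+1}\|v\|_0\big).
\end{equation}
Moreover $P_\nu:\cX^s_l\to\cY^s_l$ is Fredholm of index zero for $\nu\in\Omega^s_l$, and is invertible for large real $\nu$.
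\end{prop}

\begin{proof}
We may take $v$ smooth. First let $v=(\alpha,\beta)$ be supported in $x\leq\ep$. Then $\|xB_1v\|_s\leq C\ep\|v\|_{s+1}+C\|v\|_s$. Apply Lemma~\ref{lem:model} to $\alpha$, whose equation does not contain $S$. Then apply it to $\beta$, using $\|Sv\|_s\leq C\|\alpha\|_{s+1}$. For $\ep$ small we get $\|v\|_{s+1}\leq C(\|P_\nu v\|_s+\langle\nu\rangle\|v\|_s)$.

For general $v$ and $\chi\in\CI_c(X)$, interior ellipticity gives
$$
\|\chi v\|_{s+1}\leq C\big(\|P_\nu v\|_{s-1}+\langle\nu\rangle\|v\|_s+\langle\nu\rangle^2\|v\|_{s-1}\big).
$$
This also controls the commutator of $P_\nu$ with a cutoff to $x\leq\ep$. Now \eqref{eq:apriori} follows from the interpolation inequality $\langle\nu\rangle^j\|v\|_{s+1-j}\leq\ep'\|v\|_{s+1}+C_{\ep'}\langle\nu\rangle^{s+1}\|v\|_0$, $j=1,2$.

For fixed $\nu$, the Dirichlet estimate for $xv$ lets us add $\|xv\|_{s+2}$ to the left side of \eqref{eq:apriori}. So $P_\nu$ has finite dimensional kernel and closed range. Its index, a priori possibly $-\infty$, is therefore constant on the connected set $\Omega^s_l$.

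Take $l=0$ and $\nu=1/2$, so that $P^0_\nu v=Q(xv)$. Let $\bar\Delta$ be a connection Laplacian on $E$ for the metric $x^2g$. Then
$$
P_{1/2}v=-\bar\Delta(xv)+Kv,
$$
where $K$ is the sum of $S$, cut off near $Y$, and an element of $x\Diff^1+\Diff^0$. The proof above applies equally when $K$ is replaced by $tK$, $0\leq t\leq1$. For $t=0$ we have the Dirichlet problem for $xv$, which is invertible. So the index is zero for $l=0$.

If $\nu$ is real and large and $v\in\cX^s_0$, then $u=x^\rho v\in H^2_g$ by \eqref{eq:density}. For any $u\in H^2_g$,
\begin{equation}\label{eq:coercive}
\re\langle(L-\lambda)u,u\rangle\geq\|\delta u\|^2-2\|\delta u\|\|u\|-\lambda\|u\|^2\geq(-\lambda-1)\|u\|^2 .
\end{equation}
Thus $P_\nu$ is injective, hence invertible, when $l=0$. For these $\nu$, \eqref{eq:parity} and \eqref{eq:indicial} show inductively that $P_\nu v\in\cY^s_l$ forces $v\in\cX^s_l$. So $P_\nu$ is invertible for every $l\leq\ell$, and the index is always zero.
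\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By analytic Fredholm theory, $P_\nu^{-1}:\cY^s_l\to\cX^s_l$ is finite-meromorphic on $\Omega^s_l$. The inverses for different $s$ and $l$ agree where they are all defined, since they do so for large $\nu$.

Let $f$ be a flat $(k+1)$-form and let $\nu$ be real and large. Then $u=(\Delta_k-\lambda)^{-1}\delta f=\delta(\Delta_{k+1}-\lambda)^{-1}f$ is coclosed and lies in $H^2_g$. So $(L-\lambda)u=\delta f$, and by \eqref{eq:coercive} $u$ is the only solution in $H^2_g$. Hence
\begin{equation}\label{eq:U}
U_k(\nu):=(\Delta_k-\lambda)^{-1}\delta=-x^\rho P_\nu^{-1}x^{-\rho-1}\delta .
\end{equation}
As $s$ is arbitrary, $x^{-\rho}U_k(\nu):\dCI\to\cA_\ell$ is finite-meromorphic on $\Cx\setminus\cE$. Finally, $T_k=U_kd$.
\end{proof}

By continuation we also have
\begin{equation}\label{eq:Uid}
\delta U_k=0,\qquad(\delta d-\lambda)U_k=\delta,\qquad\varpi R_k=-\Id+U_k(\nu_1)d+dU_{k-1}(\nu_2).
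\end{equation}

\section{High energy estimates}\label{sec:high}
By complex conjugation we may assume $\im\nu=-1/\hbar<0$. Throughout this section $|\re\nu|\leq C_0$, $l=0$, and $s>2C_0+1/2$ is an even integer. Write $\|v\|_{r,\hbar}=\hbar^r\|v\|_r+\|v\|_0$. Norms without a subscript are those of $L^2(X,g)$. In the non-trapping case we put $\varkappa=0$.

\begin{prop}\label{prop:high}
If $g$ is non-trapping or mildly trapping, then for small $\hbar$ the operator $P_\nu$ is invertible and
$$
\|v\|_{s+1,\hbar}\leq C\hbar^{1-\varkappa}\|P_\nu v\|_{s,\hbar}.
$$
\end{prop}

Since the index is zero, it suffices to prove the estimate, and we may take $v$ smooth. We first reduce it to a compact subset of $X$.

\begin{lemma}\label{lem:reduce}
For some $\chi\in\CI_c(X)$,
$$
\|v\|_{s+1,\hbar}\leq C\big(\hbar\|P_\nu v\|_{s,\hbar}+\|\chi v\|_0\big).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:apriori} this holds with $\|v\|_0$ in place of $\|\chi v\|_0$. If $w$ is supported in $x\leq\ep$, then
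$$
\im\langle P^0_\nu w,xw\rangle=-(\im\nu)\|w\|_0^2+(\re c-2)\im\langle x\pa_xw,w\rangle .
$$
With \eqref{eq:structure} this gives $\|w\|_0\leq C\ep(\hbar\|P_\nu w\|_0+\|w\|_{1,\hbar})$, where $C$ is independent of $\ep$. Taking for $w$ a cutoff of $v$, we obtain
$$
\|v\|_0\leq C\ep\big(\hbar\|P_\nu v\|_0+\|v\|_{1,\hbar}\big)+C_\ep\|\chi v\|_{1,\hbar}
$$
for some $\chi\in\CI_c(X)$ depending on $\ep$. Fix $\ep$ small, and interpolate the last term between $\|\chi v\|_0$ and $\|\chi v\|_{2,\hbar}$.
\end{proof}

Put $u=x^\rho v$ and $L_\hbar=\hbar^2(L-\lambda)$, so that $L_\hbar u=-\hbar^2x^{\rho+1}P_\nu v$. We have
$$
L_\hbar=\hbar^2\Delta_k-1+\hbar L_1,\qquad L_1=-2\imath\re\nu-2\,\omega\wedge\hbar\delta+O(\hbar).
$$
The semiclassical principal symbol of $L_\hbar$ is $\sfp=|\zeta|_g^2-1$, and that of $L_1$ has norm at most $2C_0+2|\zeta|_g$. Write $\zeta=\xi\,dx/x+\eta\,dy$. In $x\leq6\ep_0$,
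\begin{equation}\label{eq:flow}
H_\sfp x=2\xi x,\qquad H_\sfp\xi\leq-x^2|\eta|_h^2=-(\sfp+1-\xi^2).
\end{equation}
Call a point of $\{\sfp=0\}$ \emph{incoming} if its backward trajectory tends to $Y$. By \eqref{eq:flow}, the incoming points form an open set containing the part of $\{\sfp=0\}$ where $x<6\ep_0$ and $\xi\geq0$. Along their backward trajectories $\xi\to1$. The backward trajectory of any other point enters $\{x>4\ep_0\}$.

We use the standard elliptic and propagation estimates \cite[Appendix~E]{DZ}, whose proofs apply to systems with scalar principal symbol. In the form we need, they say the following. Let $\tilde L$ be a second order semiclassical differential operator with principal symbol $\sfp-\imath W$, $W\geq0$, and let $B,B'$ be compactly supported, of order at most $2$. Suppose that $\chi\in\CI_c(X)$ is $1$ near their supports. Suppose also that from each characteristic point in $\WF(B)$ the backward trajectory reaches $\{W>0\}$ or the elliptic set of $B'$, while staying in the interior of $\{\chi=1\}$. Then
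\begin{equation}\label{eq:prop}
\|Bu\|\leq C\|B'u\|+C\hbar^{-1}\|\chi\tilde Lu\|+O(\hbar^\infty)\|\chi u\| .
\end{equation}
For $\tilde L^*$ the same holds with forward trajectories.

Fix $M>\varkappa$ and set $\cN=\hbar\|P_\nu v\|_{s,\hbar}+\hbar^M\|v\|_{s+1,\hbar}$.

\begin{lemma}\label{lem:incoming}
If $B$ is as above and $\WF(B)\cap\{\sfp=0\}$ consists of incoming points, then $\|Bu\|\leq C\cN$.
\end{lemma}

\begin{proof}
The space $(X,g)$ has bounded geometry. We use the semiclassical calculus with symbols uniformly bounded in normal coordinates and kernels supported within a fixed distance of the diagonal; cf.\ \cite{Sh}. It is invariant under conjugation by fixed powers of $x$. Choose $\gamma$ with $C_0+1<\gamma<s+\frac12-C_0$, and for small $\theta>0$ let
$$
\sfb=x^{-\gamma}\psi_1(\xi)\psi_2(x)\psi_3(x/\theta)\psi_4(\sfp).
$$
The cutoffs are non-negative and chosen as follows:
\begin{itemize}
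\item $\psi_1$ is non-decreasing, supported in $\xi>1-\ep$, and $1$ near $\xi=1$;
\item $\psi_2$ is non-increasing, supported in $x<\ep_0$, and $1$ near $0$;
\item $\psi_3$ vanishes near $0$ and is $1$ on $[2,\infty)$;
\item $\psi_4$ is supported in $(-\ep,\ep)$ and is $1$ near $0$.
\end{itemize}
The symbols $x^\gamma\sfb$ are bounded uniformly in $\theta$. By \eqref{eq:flow}, the terms of $H_\sfp\sfb$ containing $\psi_1'$ or $\psi_2'$ are non-positive. Since $\gamma>C_0+1$, for small $\ep$ we get
$$
\sfb H_\sfp\sfb+(2C_0+2|\zeta|_g)\sfb^2\leq-\ep\sfb^2+Ce^2 .
$$
Here $e$ is $x^{-\gamma}$ times a cutoff supported where $x\sim\theta$, $\xi>1/2$ and $|\sfp|<1/2$.

Let $B_\theta$ and $E_\theta$ quantize $\sfb$ and $e$. Expand $\hbar^{-1}\im\langle L_\hbar u,B_\theta^*B_\theta u\rangle$ and apply the sharp G\aa rding inequality. For every $K$ this gives
$$
\|B_\theta u\|\leq C\hbar^{-1}\|B_\theta L_\hbar u\|+C\|E_\theta u\|+C\hbar^{1/2}\|B'_\theta u\|+C\hbar^K\theta^{-K_0}\|v\|_0 .
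$$
Here $B'_\theta$ is of the same form as $B_\theta$, with slightly larger cutoffs, and $K_0$ is independent of $K$. Iterating $2K$ times with nested cutoffs removes the term with $B'_\theta$, at the price of enlarging the cutoffs in the first two terms on the right.

To estimate those two terms, note that $x^{\rho+r}(\hbar D_x)^rx^{-\rho}$, acting on the components of $E$, is a uniformly bounded semiclassical differential operator in the collar. Its principal symbol is $(\xi+1)^r$, which is elliptic on $\xi>1/2$. Also $\|x^\rho w\|\leq C\|x^{\re\nu-1/2}w\|_0$ by \eqref{eq:density}. Put $\kappa=s+\frac12-C_0-\gamma>0$. The elliptic estimate, with $r=s+1$ and $r=s$ respectively, gives
\begin{align*}
\|E_\theta u\|&\leq C\big(\theta^\kappa+\hbar^K\theta^{-K_0}\big)\|v\|_{s+1,\hbar},\\
\hbar^{-1}\|B_\theta L_\hbar u\|&\leq C\hbar\big(1+\hbar^K\theta^{-K_0}\big)\|P_\nu v\|_{s,\hbar}.
\end{align*}
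Take $\theta=\hbar^{M/\kappa}$, and then take $K$ large. We conclude that $\|B_\theta u\|\leq C\cN$.

The backward trajectory of an incoming point reaches the region where $\psi_1\psi_2\psi_4=1$. By compactness, the trajectories from $\WF(B)\cap\{\sfp=0\}$ do so within a fixed compact set, on which $\psi_3(x/\theta)=1$ for small $\hbar$. Now apply \eqref{eq:prop}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
By Lemma~\ref{lem:reduce} it is enough to show that $\|\chi u\|\leq C\hbar^{-\varkappa}\cN$ for all $\chi\in\CI_c(X)$, since the term with $\hbar^{M-\varkappa}$ can then be absorbed. In the non-trapping case this is Lemma~\ref{lem:incoming}.

In the mildly trapping case we glue as in Datchev and Vasy \cite{DV}. Let $\chi_1$ be supported in $x>\ep_0$ and equal to $1$ on $x\geq2\ep_0$. Let $\chi_0$ be supported in $x>3\ep_0$ and equal to $1$ on $x\geq4\ep_0$. Let $R_W$ be the inverse in \eqref{eq:mild}, with $z=\hbar^2\lambda$. Since $\omega$ and $W$ vanish on $\supp\chi_1$,
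$$
\chi_0u=\chi_0R_W\big(\chi_1L_\hbar u+[L_\hbar,\chi_1]u\big).
$$
Write $[L_\hbar,\chi_1]=\hbar(B_++B_-)$, where Lemma~\ref{lem:incoming} applies to $B_+$, and $B_-$ is compactly microlocalized in $\{\xi<0,\ x<3\ep_0\}$. Forward trajectories from $\WF(B_-)$ reach $\{W=1\}$ without meeting $\supp\chi_0$. So \eqref{eq:prop} for the adjoint, together with \eqref{eq:mild}, gives $\chi_0R_WB_-=O(\hbar^\infty)$. Hence $\|\chi_0u\|\leq C\hbar^{-\varkappa}\cN$. Every characteristic point is incoming or flows backward into $\{x>4\ep_0\}$. Thus \eqref{eq:prop} and Lemma~\ref{lem:incoming} give the same bound for $\chi u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By \eqref{eq:proca}, $\hbar^2x^{-\rho-1}\delta d\,x^{\rho+1}$ is a second order semiclassical differential operator on $E$ with coefficients smooth on $\Xb$. So \eqref{eq:U} and Proposition~\ref{prop:high} show that $T_k$ is holomorphic and that
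\begin{equation}\label{eq:Tsob}
\|x^{-\rho}T_k(\nu)f\|_{s+1,\hbar}\leq C|\nu|^{1+\varkappa}\|x^{-\rho-1}f\|_{s+2,\hbar}.
\end{equation}
Let $H^r_{g,\hbar}$ denote the semiclassical Sobolev spaces of $g$. By \eqref{eq:density}, the norm on the right is bounded by that of $f$ in $x^NH^{s+2}_{g,\hbar}$ if $N\geq s+\frac72+\re\nu$. The norm on the left then controls $\|x^NT_kf\|$. We may take $s\leq2C_0+\frac52$.

To pass to $L^2$ data, let $G=(\Delta_k+\hbar^{-2})^{-1}$ and $\mu=\lambda+\hbar^{-2}$. Conjugation by $x^N$ changes $\hbar^2\Delta_k+1$ by $O(\hbar)$. So $\hbar^{-2}G$ and $\mu G$ are uniformly bounded from $x^NH^r_{g,\hbar}$ to $x^NH^{r+2}_{g,\hbar}$ for small $\hbar$. For $f\in\CI_c$ we have
$$
f=(\Delta_k-\lambda)w+(\mu G)^{s/2+1}f,\qquad w=\sum_{j\leq s/2}(\mu G)^jGf .
$$
The identity $T_k(\Delta_k-\lambda)w=\delta dw$ holds for $w\in\CI_c$ by continuation, and hence for $w\in x^NH^{s+4}_g$ by density. Since $\|\delta dw\|\leq C\|f\|$, we conclude that
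\begin{equation}\label{eq:rough}
\|x^NT_k(\nu)x^N\|\leq C|\nu|^{1+\varkappa}\quad\text{if }|\re\nu|\leq C_0,\ N\geq2C_0+6+\re\nu .
\end{equation}
This proves the mildly trapping statement.

In the non-trapping case \eqref{eq:rough} holds in every strip, and we improve the weight by interpolation. Given $N>C_0$, choose $C_1>C_0$ large and then $\ep>0$ small so that
$$
(1+6/C_1)(C_0+\ep)+\ep C_1^2<N .
$$
For $\ep\leq\re\nu\leq C_0$ the spectral theorem gives $\|T_k(\nu)\|\leq C|\nu|$, so we may assume $\re\nu<\ep$. Put
$$
N(w)=(1+6/C_1)(\ep-w)+\ep(C_1^2-w^2),
$$
and consider the rectangle $-C_1\leq\re w\leq\ep$, $|\im w|\leq\Lambda$, where $\ep\Lambda^2=3C_1+6$. Then $\re N(w)$ is at least $0$ on the right edge, at least $C_1+6$ on the left edge, and at least $3C_1+6$ on the horizontal edges. By the spectral theorem and by \eqref{eq:rough} for the strip of half-width $C_1$,
$$
\|x^{N(w)}T_k(w+\imath\im\nu)x^{N(w)}\|\leq C|\nu|
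$$
on the boundary of the rectangle. Test against forms in $\CI_c$ and apply the maximum principle to get the same bound at $w=\re\nu$. There $N(w)<N$, and \eqref{eq:main} follows.
\end{proof}

\section{The zeros of $\varpi$}\label{sec:zero}
The infinite rank poles all come from the failure of the Hodge decomposition for flat forms. Let $1\leq k\leq n-1$, and let $\cD$ be the space of $k$-forms $u+w$ with $u,w$ flat, $\delta u=0$ and $dw=0$.

\begin{lemma}\label{lem:codim}
$\cD$ has infinite codimension in $\dCI$.
\end{lemma}

\begin{proof}
By Hodge duality we may assume $k\geq n/2$, so that $-2a\geq1$. For tangential forms $\psi$ and $\vartheta$ of degrees $k-1$ and $k$, supported near $Y$, \eqref{eq:ddelta} gives
\begin{align*}
F&:=d\psi=d_Y\psi+dx\wedge\pa_x\psi,\\
F'&:=-\delta(x^{-1}dx\wedge\vartheta)=(x\pa_x+xA-2a)\vartheta+x\,dx\wedge\delta_Y\vartheta .
\end{align*}
Since $j-2a\neq0$ for $j\geq0$, the system
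$$
\pa_x\psi=x\delta_Y\vartheta,\qquad(x\pa_x+xA-2a)\vartheta=d_Y\psi
$$
has a formal power series solution with any prescribed $\psi|_Y=\phi$. By Borel's lemma we obtain $F\in\cA_0$ such that $f_\phi=F-F'$ is flat. Making the choices on an algebraic basis, we can take $f_\phi$ linear in $\phi$.

Suppose that $f_\phi=u+w\in\cD$. Then $F-w=F'+u$ is closed and coclosed, so it is annihilated by $L$. It therefore lies in the kernel of $P_{-a}$ on $\cX^s_0$, which is finite dimensional because $-a>0$. Its tangential boundary value is $d_Y\phi$. The exact $k$-forms on $Y$ form an infinite dimensional space, so $f_\phi\in\cD$ holds only for $\phi$ in a subspace of infinite codimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
The Hodge star replaces $(k,a,b)$ by $(n-k,-b,-a)$ and exchanges $\nu_1$ with $\nu_2$. So we may assume $k\leq n/2$, which means $a\geq-1/2$. Ranks on $\CI_c$ and on $\dCI$ agree by density. We restrict throughout to the subspace of finite codimension in $\dCI$ annihilated by the polar coefficients of $U_kd$ and $U_{k-1}$ at the non-exceptional points among $\pm a$ and $\pm b$, with the factors $x^\rho$ removed as in \eqref{eq:U}.

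For such $f$, \eqref{eq:Uid} shows that $\varpi R_kf$ is holomorphic at a zero $(\nu_1,\nu_2)\in\Sigma^\circ$ of $\varpi$. Its value there is
$$
\Pi f=-f+u+w,\qquad u=U_k(\nu_1)df,\quad w=dU_{k-1}(\nu_2)f .
$$
By \eqref{eq:Uid} we have $\delta u=0$, $dw=0$, $Lu=\delta df$ and $L\Pi f=0$. If $a\neq0$, then $\varpi$ is a local coordinate. In that case the residue of $R_k$ is $\Pi$ modulo finite rank, and the other polar coefficients have finite rank.

We know that $u\in x^{a+\nu_1}\cA_\ell$. For $w$, put $l=\max(\ell-1,0)$. We claim that
\begin{equation}\label{eq:w}
w\in x^{2a}\cA_0\ \text{ if }\nu_2=b,\qquad w\in\cA_l\ \text{ and }-a\notin\cE_l\ \text{ if }\nu_2=-b .
\end{equation}
If $\nu_2=b$, then $U_{k-1}f=x^{2a+2}(\alpha,\beta)$, and the claim follows from \eqref{eq:ddelta}. If $\nu_2=-b$, then $U_{k-1}f=(\alpha,\beta)$ and $w=(d_Y\alpha,\ x^{-1}\pa_x\alpha-d_Y\beta)$. Here $\pa_x\alpha|_Y=0$. Indeed, this holds by the definition of $\cA_\ell$ if $\ell\geq1$, and by \eqref{eq:P} with $\rho=0$ and $c\neq0$ if $\ell=0$. Finally $-b\notin\cE$ implies $-a\notin\cE_l$.

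\emph{The points $\pm(a,b)$.} These lie in $\Sigma$ only if $a\geq0$. By \eqref{eq:w}, at $(a,b)$ the section $x^{-2a}\Pi f$ lies in the kernel of $P_a$ on $\cX^s_0$. At $(-a,-b)$, $\Pi f$ lies in the kernel of $P_{-a}$ on $\cX^s_l$, for $s$ large. Both kernels are finite dimensional, so $\Pi$ has finite rank.

\emph{The points $\pm(a,-b)$, for $n$ odd and $a>0$.} Now $a$ is an integer, so $x^{2a}\cA_0\subset\cA_0$ and $-a\notin\cE_0$. Thus $U_k(a)df-U_k(-a)df$ lies in the finite dimensional kernel of $P_{-a}$ on $\cX^s_0$. So changing the sign of $\nu_1$ changes $\Pi$ by an operator of finite rank, and $\Pi$ has finite rank by the previous case.

\emph{The points $\pm(a,-b)$, for $n$ even.} Now $2a$ is odd. We show that $\Pi f=0$ implies $f\in\cD$; by Lemma~\ref{lem:codim}, $\Pi$ then has infinite rank. Suppose $u+w=f$. Then $Lu$ and $Lw$ are flat, and it suffices to show that one of $u,w$ is flat.

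If $a>0$, one of the two lies in $x^{2a}\cA_0$, and the other lies in some $\cA_{l'}$ with $-a\notin\cE_{l'}$. The latter condition says that $2a\leq2l'-1$, so the second form has no Taylor term of order $2a$. Hence the leading coefficient of the first form vanishes, and that form is flat by \eqref{eq:indicial} with $\nu=a$.

It remains to treat $a=-1/2$. At the point $(-\frac12,-\frac12)$ we have $\ell\geq1$, $u\in x^{-1}\cA_1$ and $w\in\cA_0$. So $w|_Y=0$, and $w$ is flat by \eqref{eq:indicial} with $\nu=1/2$. At $(\frac12,\frac12)$ we have $U_{k-1}f=x(\alpha,\beta)$, so $w_N=\alpha$ at $Y$. But $w=f-u\in\cA_0$, so $\alpha|_Y=0$. The normal component of $\delta U_{k-1}f=0$ does not involve $\alpha$, but its tangential component at leading order reads $\delta_Y\alpha=(\nu_2-b)\beta$ and gives no information on $\beta|_Y$. We therefore argue with $w$ itself. Since $\alpha|_Y=0$, the tangential part $xd_Y\alpha$ of $w$ is $O(x^2)$. Moreover $\delta w=\delta f$ is flat, and by \eqref{eq:ddelta} with $2a+1=0$ its tangential component gives $\pa_xw_N=\delta_Yw_T-Aw_N=0$ at $Y$. Thus $w|_Y=0$ as a section of $E$, and again $w$ is flat by \eqref{eq:indicial} with $\nu=1/2$.

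\emph{The case $a=0$.} Here $n=2k+1$, and the zeros of $\varpi$ are $(0,\pm1)$. The local coordinate is $\nu_1$, we have $\varpi=-\nu_1^2$, and $\nu_2$ is an even function of $\nu_1$. Therefore
$$
-\nu_1^2R_kf=\Pi f+\nu_1\Pi'f+O(\nu_1^2),\qquad\Pi'f\in(\log x)\,u+\cA_0 .
$$
By the first case, $\Pi$ has finite rank. If $\Pi f=\Pi'f=0$, then $(\log x)u$ is smooth, so $u$ is flat and $f\in\cD$. Hence $\Pi'$ has infinite rank.
\end{proof}

\section{Metrics which are not even}\label{sec:odd}
We now prove Theorem~\ref{thm:main}(ii). As in the scalar case \cite{G}, the singularities come from an obstruction in the formal expansion at $Y$. Guillarmou detects it through the scattering operator, while we use oscillatory test forms.

For $k=n-1$, the Hodge star turns $T_k$ into $d(\Delta_0-\lambda)^{-1}\delta$, and
$$
\delta\big(d(\Delta_0-\lambda)^{-1}\delta\big)d=\Delta_0+\lambda T_0 .
$$
So at points where $\lambda\neq0$ this case reduces to $k=0$. We therefore assume $k\leq n-2$. Let $p=2\ell+1$, so that $h_p\neq0$, and fix
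$$
\nu_0=-q/2,\qquad q=p+2m,\quad m\in\Nat_0,\qquad\lambda(\nu_0)\neq0 .
$$
The last condition excludes at most one point of $\cE$. We show that $T_k$ can be finite-meromorphic at $\nu_0$ for at most one $m$.

Consider formal solutions $x^\rho\sum_jx^j(\alpha_j,\beta_j)$ of $\delta d-\lambda$, for $\nu$ near $\nu_0$. By \eqref{eq:proca}, the first component of the equation expresses $j(j+2\nu)\alpha_j$ in terms of the $\alpha_i$ with $i<j$ and the $\beta_i$ with $i\leq j-2$. The second expresses $\lambda\beta_j$ in terms of the $\alpha_i$ with $i\leq j$ and the $\beta_i$ with $i\leq j-2$. So for $\nu\neq\nu_0$ there is a unique formal solution with $\alpha_0=\phi$.

By induction, $\alpha_j$ and $\beta_j$ are differential operators of orders at most $j$ and $j+1$ applied to $\phi$. For odd $j$, each term contains an odd Taylor coefficient of $h$, so these orders are lower by $p$. In particular
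\begin{equation}\label{eq:O}
q(q+2\nu)\alpha_q=\cO(\nu)\phi,
\end{equation}
where $\cO(\nu)$ is holomorphic near $\nu_0$ and of order at most $2m$. Put $\cO=\cO(\nu_0)$. The coefficients with $j\geq q$ have at most simple poles at $\nu_0$. The recursion shows that the residues of $\alpha_j$ and $\beta_j$ have orders at most $j-p$ and $j-p+1$.

\begin{lemma}\label{lem:symbol}
The principal symbol of order $2m$ of $\cO$ vanishes identically for at most one value of $m$.
\end{lemma}

\begin{proof}
In the recursion, a term has lower order if it contains a derivative of the metric in $y$, or a second Taylor coefficient $h_i$ with $i>0$, or any $h_i$ with $i\neq0,p$. So the symbol at $y$ depends only on $h_0(y)$ and $h_p(y)$, and is linear in the latter. Choose $y$ with $h_p(y)\neq0$. We may then compute, to first order in $\kappa$, with
$$
h=\sum_j(1+\kappa_jx^p)\,dy_j^2,\qquad\kappa_1\neq0 .
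$$
Take $\phi=e^{\imath y_1}dy^I$ with $|I|=k$ and $1\notin I$, which is possible because $k\leq n-2$. Then $\beta=0$ and $\alpha=w(x)\phi$, and \eqref{eq:proca} becomes
$$
\mathcal Lw=-x^p\big(p\tau(x\pa_x+\rho)+\kappa_1x^2\big)w+O(\kappa^2),
$$
where
$$
\mathcal L=x\pa_x(x\pa_x+2\nu)-x^2,\qquad\tau=\tfrac12\sum_j\kappa_j-\sum_{j\in I}\kappa_j .
$$
The solution of $\mathcal Lw_0=0$ is $w_0={}_0F_1(;\nu+1;x^2/4)$. The classical formula for the square of a Bessel function gives
$$
w_0^2=\sum_rc_rx^{2r},\qquad c_0=1,\qquad\frac{c_r}{c_{r-1}}=\frac{\nu+r-\frac12}{r(\nu+r)(2\nu+r)} .
$$
At $\nu=\nu_0$ we have $c_r\neq0$ for $r\leq m$. Setting $c_{-1}=0$, we also have $c_{m-1}=-c_m\,pm(m+p)/(p+1)$.

For any power series $w_1$,
$$
x^{2\nu-1}w_0\mathcal Lw_1=\pa_x\big(x^{2\nu+1}(w_0w_1'-w_0'w_1)\big),
$$
and at $\nu=\nu_0$ this has no $x^{-1}$ term. Take for $w_1$ the part of $w$ linear in $\kappa$, truncated below order $q$. It follows that the symbol of $-\cO$ multiplies $\phi$ by the coefficient of $x^{2m}$ in $p\tau w_0(x\pa_x+\rho)w_0+\kappa_1x^2w_0^2$. Since $m+\rho=a-p/2$, this coefficient is
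$$
p\tau\big(a-\tfrac p2\big)c_m+\kappa_1c_{m-1}=p\,c_m\Big(\tau\big(a-\tfrac p2\big)-\kappa_1\frac{m(m+p)}{p+1}\Big).
$$
As $\kappa_1\neq0$, it vanishes for at most one $m\geq0$.
\end{proof}

The next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
If $T_k$ is finite-meromorphic near $\nu_0$, then the principal symbol of order $2m$ of $\cO$ vanishes.
\end{lemma}

\begin{proof}
Let $s=q+3$ and $l=0$. Choose a circle $\gamma$ centered at $\nu_0$, of radius less than $1/4$, such that $P_\nu$ is invertible on $\cX^{s-2}_0$ for $\nu\in\gamma$. Choose it so small that the closed disc contains no zero of $\lambda$ and no pole of $T_k$ other than $\nu_0$. Having index zero, $P_\nu$ is also invertible on $\cX^{s'}_0$ for all even $s'\geq s$ and $\nu\in\gamma$.

\emph{Step 1: a bound for boundary values.} Let $\nu\in\gamma$ and $v=P_\nu^{-1}F$ with $F$ smooth. Near $Y$ write $v=(\alpha,\beta)$ and $F=(F_\alpha,F_\beta)$. Interpolation between $s-2$ and $s$ gives $\|xv\|_{s+1}+\|v\|_s\leq C\|F\|_{s-1}$. The equation for $\alpha$ in \eqref{eq:structure} does not contain $S$. So Lemma~\ref{lem:model}, applied to a cutoff of $\alpha$, yields
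$$
\|\alpha|_Y\|_{H^{s+1/2}(Y)}\leq C\big(\|\chi F_\alpha\|_s+\|F\|_{s-1}\big),
$$
where $\chi$ is a cutoff to the collar. Let $\cF=x^{s+1/2}H^{s+2}_g$ and take $F=-x^{-\rho-1}\delta d(x^\nu f)$. By \eqref{eq:density}, the right side is then bounded by $C\|f\|_\cF$. Thus the operator
$$
\hat T(\nu)=x^{-\rho}T_k(\nu)x^\nu:\cF\to H^s
$$
is bounded uniformly on $\gamma$. So is $\hat B(\nu):\cF\to H^{s+1/2}(Y)$, which assigns to $f$ the boundary value of the first component of $\hat T(\nu)f$.

Define Laurent coefficients $\hat T_j$ and $\hat B_j$ at $\nu_0$ by Cauchy integrals over $\gamma$. They are bounded between the same spaces. By the hypothesis and the density of $\CI_c$ in $\cF$, they have finite rank for $j<0$ and vanish for $j\ll0$.

\emph{Step 2: $\cO\hat B_0$ has finite rank.} For $f\in\CI_c$ and $\nu\in\gamma$, \eqref{eq:Uid} shows that $x^\rho\hat T(\nu)f$ is annihilated by $\delta d-\lambda$ near $Y$. So by \eqref{eq:O}, the Taylor coefficient $\alpha_q$ of $\hat T(\nu)f$ is
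$$
\frac{\cO(\nu)\hat B(\nu)f}{2q(\nu-\nu_0)} .
$$
Integrating over $\gamma$ expresses $\cO\hat B_0$ in terms of $\hat T_{-1}$ and the $\hat B_j$ with $j<0$. Hence $\cO\hat B_0:\cF\to H^{s+1/2-2m}(Y)$ has finite rank.

\emph{Step 3: test forms.} Let $\phi_t=e^{\imath t\varphi}\phi$, where $\varphi$ is real, $d\varphi\neq0$ on $\supp\phi$, and $t\to\infty$. Fix an integer $M>s+1$, and let $\chi$ be supported in $[0,1]$ and equal to $1$ near $0$. Using the formal solution with $\alpha_0=\phi_t$, put
$$
u_t(\nu)=\chi(tx)\,x^\rho\sum_{j\leq M}x^j(\alpha_j,\beta_j),\qquad f_t(\nu)=x^{-\nu}(\delta d-\lambda)u_t(\nu).
$$
The forms $x^j\alpha_j$ and $x^{j+1}\beta_j$ are $O((tx)^j)$ on $tx\leq1$, and remain so under $x\pa_x$ and $x\pa_y$. Hence $f_t$ and its covariant derivatives have pointwise $g$-norm $O(x^{(n-1)/2}(tx)^M)$, and are supported in $tx\leq1$. The family $f_t(\nu)$ has at most a simple pole at $\nu_0$, and its residue obeys the same bounds with an extra factor $t^{-p}$. So its Laurent coefficients satisfy
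$$
\|f_{t,j}\|_\cF=O(t^{s+1/2}),\qquad\|f_{t,-1}\|_\cF=O(t^{s+1/2-p}).
$$
Since the supports leave every compact set, $t^{-s-1/2}f_{t,j}$ tends weakly to zero in $\cF$.

The form $\delta du_t=\lambda u_t+x^\nu f_t$ is coclosed, lies in $x^\rho\cA_0$, and satisfies $(L-\lambda)\delta du_t=\delta d(x^\nu f_t)$. For $\nu\in\gamma$ it therefore equals $T_k(\nu)x^\nu f_t$, and so
$$
\hat B(\nu)f_t(\nu)=\lambda(\nu)\phi_t .
$$
Take the constant term of the Laurent expansion. The terms containing $\hat B_j$ with $j<0$ are $o(t^{s+1/2})$, because finite rank operators map weakly null sequences to null sequences. The term $\hat B_1f_{t,-1}$ is $O(t^{s+1/2-p})$. Thus
$$
\hat B_0f_{t,0}=\lambda(\nu_0)\phi_t+o(t^{s+1/2})\quad\text{in }H^{s+1/2}(Y).
$$
Applying $\cO$ and using Step 2, we get $\|\cO\phi_t\|_{H^{s+1/2-2m}(Y)}=o(t^{s+1/2})$. So the principal symbol of $\cO$ at $d\varphi$ annihilates $\phi$. Since $\varphi$ and $\phi$ are arbitrary, the lemma follows.
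\end{proof}

\end{document}
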